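\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\NN}{{\mathbb{N}}}
\newcommand{\go}{\Rightarrow}
\newcommand{\mat}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\begin{document}

\title{On the Complexity of Factoring Nonnegative Integer Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A square matrix of nonnegative integers is prime if it is not a permutation matrix and cannot be written as a product of two such matrices without using a permutation matrix. We prove that recognizing prime $2\times 2$ matrices is coNP-complete, and that recognizing $3\times 3$ matrices of nonnegative integer rank two is NP-complete. We also give a polynomial time algorithm that factors a $2\times 2$ matrix with coprime entries when the determinants of the factors are prescribed.
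\end{abstract}

\maketitle

\section{Introduction}

The factorization problem for nonnegative integer matrices asks if a given matrix with entries in $\NN=\{0,1,2,\ldots\}$ is a product of two other such matrices in a nontrivial way. The invertible elements of the monoid $M_n(\NN)$ are the permutation matrices. A factorization $A=BC$ in $M_n(\NN)$ is called \emph{nontrivial} if neither factor is invertible. A matrix is \emph{composite} if it has a nontrivial factorization, and it is \emph{prime} (or an atom) if it is neither composite nor invertible.

For $n=1$ the primes are the prime numbers, which can be recognized in polynomial time \cite{AKS}. With all entries written in binary, the next case is:

\begin{problem}\label{prob-prime}
What is the complexity of deciding whether a matrix in $M_2(\NN)$ is prime?
\end{problem}

Several infinite families of prime $2\times2$ matrices were found by Baeth et al.\ \cite{Baeth} and by Dever, Goedhart, Heilbrunn and Wong \cite{DGHW}, but no classification is known. The computational problem was studied by Bell, Foster, Reidenbach and Semukhin \cite{BFRS}. They note that it lies in coNP, and they give an algorithm that searches for a factor with a prescribed determinant. Up to logarithmic factors its running time is linear in the smallest entry of the matrix, hence exponential in the length of the input. They leave the question of a lower bound open.

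There is also a version of the problem for rectangular factors. The \emph{nonnegative integer rank} of a matrix $M$ is the smallest $r$ such that $M=BC$, where $B$ and $C$ have entries in $\NN$ and $B$ has $r$ columns \cite{GP}. Computing it is NP-hard when the size of $M$ is allowed to grow \cite{JR}. A nonnegative matrix of rank two always has a factorization with $r=2$ over the nonnegative reals \cite{CR}, but not always over $\NN$.

\begin{problem}\label{prob-rank}
What is the complexity of deciding whether a matrix of rank two has nonnegative integer rank two?
\end{problem}

This is the ``rank2 problem'' of Gouveia and Wiebe \cite{GW}. They reduce it in polynomial time to $3\times 3$ matrices and solve it by searching through the lattice points of a triangle, of which there may be exponentially many.

In this article we settle both problems. We prove that primality in $M_2(\NN)$ is coNP-complete (Theorem~\ref{thm-prime}), and that the rank two problem is NP-complete for $3\times 3$ matrices (Theorem~\ref{thm-rank}). The reductions are deterministic. The difficulty does not come from factoring integers, since primality remains coNP-complete when the prime factorization of the determinant is part of the input. In particular, unless $\mathrm{NP}=\mathrm{coNP}$, no classification of the prime $2\times2$ matrices can supply certificates of primality that are checkable in polynomial time.

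Let us describe the matrices that we use. Take positive fractions $\omega_1,\ldots,\omega_m$ whose reduced denominators are powers of distinct primes $\geq 5$. Assume that their sum is less than $1/4$, write the sum as $W/Q$ in lowest terms, and let
\[ A=\mat{Q+4W}{W}{2Q-8W}{Q-2W}.\]
We show that $A$ is composite if and only if the fractions can be packed into two bins of sizes $1/6$ and $1/12$. For example, the fractions $1/7$ and $1/13$ fit, and they give
\[ \mat{171}{20}{22}{51}=\mat{10}{1}{1}{5}\mat{17}{1}{1}{10}.\]
The fractions $1/7$ and $1/11$ do not fit, so the matrix $\left(\begin{smallmatrix}149&18\\10&41\end{smallmatrix}\right)$ is prime. For the proof we view a factorization as a cone lying between two given cones in the plane. An integer attached to such cones equals $2$ for the outer cone and $4$ for the inner one. It must equal $3$ for a cone strictly between them, and the cones with this value can be listed.

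In the opposite direction, we show that the only hard step in factoring a $2\times 2$ matrix with coprime entries is choosing the determinant of a factor. Once it is chosen, a factorization can be found or ruled out in polynomial time (Theorem~\ref{thm-alg}). This replaces the exponential bound of \cite{BFRS} and gives a primality test with subexponential expected running time.

Most of the article deals with factorizations through $\NN^2$. The hardness results extend to every fixed size $n\geq 2$ and every fixed rank $r\geq2$ by adding an identity block.

Some of the ingredients are known. The subtraction algorithm in Section~\ref{sec-subtract} is classical and appears in Raney's work on continued fractions \cite{Raney}. The fact that the determinant of a factor determines its lattice is used in \cite{BFRS}, in the language of Smith normal forms. The idea of storing a subset sum problem in a bounded number of integers, with one prime power for each item, goes back to Manders and Adleman \cite{MA}.

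\section{The factorization algorithm}

\subsection{Cones and matrices}

Inequalities between matrices or between rows are meant entrywise. The \emph{length} of a matrix is the total number of binary digits in its entries. We write $SL_2(\NN)$ for the matrices in $M_2(\NN)$ of determinant $1$. It is classical that this monoid is generated by the elementary matrices
\[ E_{12}=\mat1101, \qquad E_{21}=\mat1011.\]

The columns of a nonsingular integer $2\times2$ matrix $P$ generate a cone in $\RR^2$ and a lattice $P\ZZ^2\subset\ZZ^2$. If $C\in M_2(\NN)$ is nonsingular, then both the cone and the lattice of $PC$ are contained in those of $P$. In particular, $PE_{12}$ and $PE_{21}$ represent the two halves of a star subdivision of the cone of $P$; this is the matrix notation of \cite[Section 2.3]{DK}. A factorization $A=BC$ of a nonsingular matrix thus gives a cone between the cone of $A$ and the positive quadrant, and a lattice between $A\ZZ^2$ and $\ZZ^2$. Exchanging the two columns of $B$ and the two rows of $C$ if necessary, we may always assume that $\det B>0$.

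\begin{lemma}\label{lem-NP}
For fixed $n$, compositeness in $M_n(\NN)$ is in NP. For fixed $r$, the property of having nonnegative integer rank at most $r$ is in NP.
\end{lemma}

\begin{proof}
Let $A=BC$. Whenever the $k$-th column of $B$ or the $k$-th row of $C$ is zero, replace both of them with zero. This does not change the product and does not turn either factor into a permutation matrix. After the replacement, no entry of $B$ or $C$ exceeds the largest entry of $A$.
\end{proof}

\subsection{The subtraction algorithm}\label{sec-subtract}

Let $K\in M_2(\NN)$ be nonsingular, with rows $K_1$ and $K_2$. We apply the following rules for as long as possible:
\begin{enumerate}
\item $K\go E_{12}^{-1}K$ \quad if $K_1\geq K_2$.
\item $K\go E_{21}^{-1}K$ \quad if $K_2\geq K_1$.
\end{enumerate}
The two rows are never equal, so at most one rule applies at each step. Neither row is zero, so every step decreases the sum of the entries. The algorithm therefore ends with a factorization
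\[ K=G(K)\,K',\]
where $G(K)\in SL_2(\NN)$ is the product of the elementary matrices that were removed, and $K'\in M_2(\NN)$ has incomparable rows.

\begin{lemma}\label{lem-subtract}
Let $K\in M_2(\NN)$ be nonsingular.
\begin{enumerate}
\item[(a)] If $K=GC$ with $G\in SL_2(\NN)$ and $C\in M_2(\NN)$, then $G(K)=GG'$ for some $G'\in SL_2(\NN)$.
\item[(b)] The matrix $G(K)$ can be computed in polynomial time.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), write $G$ as a word in $E_{12}$ and $E_{21}$. If $E$ is its first letter, then $E^{-1}K\geq0$, hence the first step of the algorithm removes $E$. The claim follows by induction on the length of the word.

For (b), a maximal run of applications of one rule can be carried out at once by division with remainder. If there are $k$ runs, then $G(K)$ is at least the product of $k$ alternating letters, so it has an entry that is at least the $k$-th Fibonacci number. On the other hand, $K'$ has no zero row, so no entry of $G(K)$ exceeds the largest entry of $K$. Thus $k$ is at most linear in the length of $K$.
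\end{proof}

\subsection{Factors with a given determinant}

Let $A\in M_2(\NN)$ and $\Delta=|\det A|$. We first dispose of three easy cases.

If $\Delta=0$, then $A$ is a nonnegative integer column times a nonnegative integer row. Padding these with zeros shows that $A$ is composite.

If $\Delta\neq0$ and the four entries have a common divisor $g>1$, then $A$ is the product of $\operatorname{diag}(g,1)$ and $\operatorname{diag}(1,g)\cdot A/g$, and again $A$ is composite.

Finally, $A$ has a nontrivial factorization with $|\det B|=1$ if and only if one of $E_{12}^{-1}A$, $E_{21}^{-1}A$ is nonnegative and is not a permutation matrix. To see this, take $\det B=1$ and remove the first letter of $B$. Factorizations with $|\det C|=1$ are found in the same way after transposing.

The remaining factorizations are covered by the following theorem.

\begin{theorem}\label{thm-alg}
Let $A\in M_2(\NN)$ be a nonsingular matrix whose four entries have greatest common divisor $1$, and let $d$ be a divisor of $\Delta$ with $1<d<\Delta$. One can decide in polynomial time whether $A$ has a factorization $A=BC$ in $M_2(\NN)$ with $|\det B|=d$, and find one if it exists.
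\end{theorem}

\begin{proof}
The group $\ZZ^2/A\ZZ^2$ is cyclic of order $\Delta$. Hence $\Lambda=A\ZZ^2+d\ZZ^2$ is the only lattice of index $d$ in $\ZZ^2$ that contains $A\ZZ^2$. Using the Euclidean algorithm, compute a basis of $\Lambda$ of the form
\[ H=\mat{a}{-c}{0}{b}, \qquad a,b>0,\quad ab=d,\quad 0\leq c<a.\]
The sign in front of $c$ is chosen so that
\[ H^{-1}=\frac1d\mat{b}{c}{0}{a}\geq 0.\]
The matrix $K=H^{-1}A$ is then both integral and nonnegative. We claim that the required factorization exists if and only if $H\,G(K)\geq0$. By Lemma~\ref{lem-subtract}(b) this can be tested in polynomial time.

If $H\,G(K)\geq0$, take $B=H\,G(K)$ and $C=K'$. Conversely, let $A=BC$ with $\det B=d$. Then $B\ZZ^2=\Lambda$, so $G=H^{-1}B$ is an integer matrix of determinant $1$. It is nonnegative, and $K=GC$. By Lemma~\ref{lem-subtract}(a),
\[ H\,G(K)=HGG'=BG'\geq0. \qedhere\]
\end{proof}

For the composite matrix in the introduction and $d=49$, we get $H=\left(\begin{smallmatrix}49&-39\\0&1\end{smallmatrix}\right)$, and the algorithm runs as follows:
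\[ K=\mat{21}{41}{22}{51}\stackrel{(2)}{\Longrightarrow}\mat{21}{41}{1}{10}\stackrel{(1)^4}{\Longrightarrow}\mat{17}{1}{1}{10}.\]
The left factor is $HE_{21}E_{12}^4=\left(\begin{smallmatrix}10&1\\1&5\end{smallmatrix}\right)$.

\begin{corollary}\label{cor-alg}
Let $A\in M_2(\NN)$ be nonsingular of length $\ell$. Given the prime factorization of $\Delta$, primality of $A$ can be decided in time $\tau(\Delta)\,\ell^{O(1)}$, where $\tau$ is the number of divisors. Without this factorization, it can be decided by an error-free randomized algorithm in expected time $2^{O(\ell/\log\ell)}$.
\end{corollary}

\begin{proof}
Check the easy cases and apply Theorem~\ref{thm-alg} to every $d$. For the second statement, $\tau(\Delta)\leq 2^{O(\ell/\log \ell)}$ by \cite[Theorem 317]{HW}, and $\Delta$ can be factored into primes in expected time $2^{O(\sqrt{\ell\log\ell})}$ by \cite{LP}.
\end{proof}

\section{Hardness results}

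Completeness always refers to deterministic polynomial time many-one reductions. The goal of this section is to prove the following two theorems.

\begin{theorem}\label{thm-prime}
For every fixed $n\geq2$, deciding whether a matrix in $M_n(\NN)$ is prime is coNP-complete. It remains coNP-hard for nonsingular matrices that are given together with the prime factorization of their determinant and are known to be either prime or a product of two primes.
\end{theorem}

\begin{theorem}\label{thm-rank}
For every fixed $r\geq2$, deciding whether a matrix of rank $r$ in $M_{r+1}(\NN)$ has nonnegative integer rank $r$ is NP-complete.
\end{theorem}

\subsection{Admissible sequences}

We call a sequence of positive fractions
\[ \omega_1=w_1/q_1,\ \ldots,\ \omega_m=w_m/q_m \qquad (m\geq1)\]
\emph{admissible} if $q_1,\ldots,q_m>1$ are powers of distinct primes $\geq5$ and $\gcd(w_i,q_i)=1$ for all $i$. For a subset $S\subset\{1,\ldots,m\}$ with complement $\bar S$, let
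\[ \omega_S=\sum_{i\in S}\omega_i,\qquad Q_S=\prod_{i\in S}q_i,\qquad W_S=Q_S\,\omega_S.\]
The integers $W_S$ and $Q_S$ are coprime, because a prime dividing $Q_S$ divides all but one of the terms in $W_S=\sum_{i\in S} w_iQ_S/q_i$. In particular, $\omega_S$ determines $S$. Define
\[ D_S=\prod_{i\in S}\mat{q_i}{w_i}{0}{q_i}=Q_S\mat{1}{\omega_S}{0}{1}=\mat{Q_S}{W_S}{0}{Q_S}.\]
We drop the subscript when $S=\{1,\ldots,m\}$. The factors in the product commute, so that
\[ D=D_S D_{\bar S}\]
for every $S$.

The \emph{slope} of a vector $(x,y)$ with $y>0$ will mean the number $x/y$. Multiplication by $D_S$ adds $\omega_S$ to the slope. A \emph{frame} is an integer matrix
\[ P=\mat{x_1}{x_2}{y_1}{y_2}, \qquad y_1,y_2>0,\quad \det P>0,\quad P\ZZ^2\supset D\ZZ^2.\]
The slopes of the nonzero vectors in the cone of $P$ fill the interval $I(P)=[x_2/y_2,\ x_1/y_1]$. We define the \emph{level} of $P$ as the inverse of the length of this interval:
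\[ \lambda(P)=\frac{y_1y_2}{\det P}.\]
Both theorems depend on the next lemma.

\begin{lemma}\label{lem-level}
The level of a frame $P$ is a positive integer. If $\lambda(P)\leq4$, then $P=D_SG$ for some subset $S$ and some $G\in SL_2(\ZZ)$ whose second row $(k_1,k_2)$ is positive and satisfies $k_1k_2=\lambda(P)$.
\end{lemma}

\begin{proof}
Choose a triangular basis of the lattice $P\ZZ^2$ and write
\[ P=\mat{a}{c}{0}{b}G,\qquad a,b>0,\quad G\in SL_2(\ZZ).\]
If $(k_1,k_2)$ is the second row of $G$, then $y_i=bk_i$. Hence $k_1,k_2>0$ and
\[ \lambda(P)=\frac ba\,k_1k_2.\]
The lattice contains $(Q,0)$ and $(W,Q)$. It follows that $a$ and $b$ divide $Q$, and
\[ W\equiv (Q/b)\,c \pmod a. \qquad (*)\]
A common divisor of $a$ and $Q/b$ divides both $W$ and $Q$, so $\gcd(a,Q/b)=1$. Since $a$ divides $Q=b\cdot(Q/b)$, it divides $b$. This proves that $\lambda(P)$ is an integer.

Now let $\lambda(P)\leq4$. The integer $b/a$ is at most $4$ and divides $Q$, whose prime factors are all at least $5$. Thus $a=b$. Then $\gcd(a,Q/a)=1$, which means that $a=Q_S$ for some $S$. The congruence $(*)$ becomes $W\equiv Q_{\bar S}\,c \pmod{Q_S}$. Comparing it with
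\[ W=Q_{\bar S}W_S+Q_SW_{\bar S},\]
we get $c\equiv W_S\pmod{Q_S}$. Adding a multiple of the first basis vector to the second one changes $c$ by a multiple of $a$ and does not change the second row of $G$. We may therefore take $c=W_S$.
\end{proof}

\subsection{Factorization of $E_{21}^{-2}DE_{21}^{4}$}

Consider an admissible sequence with $\omega<1/4$. The matrix from the introduction is
\[ A=E_{21}^{-2}DE_{21}^{4}=\mat{Q+4W}{W}{2Q-8W}{Q-2W}.\]
Its entries are positive and its determinant is $Q^2$. For any subset $S$, we can move the factors of $D$ that belong to $S$ to the left and insert $E_{21}^3E_{21}^{-3}$ after them. This gives $A=B_SC_S$, where
\begin{align*}
B_S&=E_{21}^{-2}D_SE_{21}^{3}=Q_S\mat{1+3\omega_S}{\omega_S}{1-6\omega_S}{1-2\omega_S},\\[4pt]
C_S&=E_{21}^{-3}D_{\bar S}E_{21}^{4}=Q_{\bar S}\mat{1+4\omega_{\bar S}}{\omega_{\bar S}}{1-12\omega_{\bar S}}{1-3\omega_{\bar S}}.
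\end{align*}
These are integer matrices of positive determinant, and neither is the identity. They are nonnegative exactly when
\[ \omega_S\leq\frac16,\qquad \omega_{\bar S}\leq\frac1{12}. \qquad (\dagger)\]

\begin{proposition}\label{prop-prime}
The nontrivial factorizations $A=BC$ in $M_2(\NN)$ with $\det B>0$ are precisely the factorizations $A=B_SC_S$ where $S$ satisfies $(\dagger)$. In each of them both factors are prime.
\end{proposition}

\begin{proof}
We first check that every row and every column of $A$ consists of two coprime integers. A prime dividing a row or a column divides $\det A=Q^2$. Modulo such a prime the entries of $A$ are $4W$, $W$, $-8W$, $-2W$, and none of these is zero.

Let $A=BC$ be a nontrivial factorization with $\det B>0$, and put $P=E_{21}^2B$. Then
\[ PC=DE_{21}^4.\]
The columns of $P$ are nonzero nonnegative combinations of $(1,2)$ and $(0,1)$, and $P\ZZ^2$ contains $DE_{21}^4\ZZ^2=D\ZZ^2$. Hence $P$ is a frame. Its cone lies between the cones of $DE_{21}^4$ and $E_{21}^2$:
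\[ \left[\omega,\ \omega+\tfrac14\right]\subset I(P)\subset\left[0,\ \tfrac12\right].\]
By Lemma~\ref{lem-level}, the level of $P$ is $2$, $3$ or $4$.

When $\lambda(P)=2$, the matrices $P$ and $E_{21}^2$ have the same cone. Since $\det B>0$, the matrix $B$ is diagonal. Its diagonal entries divide the rows of $A$, so $B$ is the identity, contrary to our assumption.

When $\lambda(P)=4$, the matrices $P$ and $DE_{21}^4$ have the same cone. Now $C$ is diagonal and its diagonal entries divide the columns of $A$. Thus $C$ is the identity, which is again excluded.

When $\lambda(P)=3$, the lemma gives $P=D_SG$, where $G\in SL_2(\ZZ)$ has second row $(1,3)$ or $(3,1)$. For some integer $j$ we then have
\[ G=\mat{j}{3j-1}{1}{3} \qquad\text{or}\qquad G=\mat{3j+1}{j}{3}{1}.\]
The left endpoint of $I(P)$ is $\omega_S+j-\frac13$ in the first case and $\omega_S+j$ in the second. It has to lie in $[0,\frac16]$, because $I(P)$ has length $\frac13$. Since $0\leq\omega_S<\frac14$, the first case is impossible, and in the second case $j=0$. Therefore $P=D_SE_{21}^3$, so that $B=B_S$ and $C=C_S$. These matrices are nonnegative, hence $S$ satisfies $(\dagger)$.

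For the last statement, suppose that $A=X_1X_2X_3$ with no invertible factor. We may take all three determinants to be positive. By what we have proved, $X_1=B_S$ and $X_1X_2=B_T$ for some subsets $S$ and $T$. The cone of $E_{21}^2X_1X_2$ lies in the cone of $E_{21}^2X_1$, that is,
\[ \left[\omega_T,\ \omega_T+\tfrac13\right]\subset\left[\omega_S,\ \omega_S+\tfrac13\right].\]
Then $\omega_S=\omega_T$, so $S=T$ and $X_2$ is the identity, a contradiction.
\end{proof}

\subsection{Matrices of rank two}

A $2\times 2$ matrix always factors through $\NN^2$ in a trivial way. To remove the trivial factorizations, we describe the outer cone by three inequalities and the inner cone by three vectors. The use of a redundant third inequality to fix the lattice is taken from \cite[Section 2.2]{GW}. Let
\[ R=\begin{pmatrix}1&0\\0&1\\-3&5\end{pmatrix},\qquad V=\begin{pmatrix}0&1&2\\1&2&3\end{pmatrix}.\]
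For an admissible sequence with $\omega<1$, the matrix
\[ M=RDV=\begin{pmatrix} W& Q+2W& 2Q+3W\\ Q&2Q&3Q\\ 5Q-3W& 7Q-6W& 9Q-9W\end{pmatrix}\]
has rank two and positive entries.

\begin{proposition}\label{prop-rank}
The matrix $M$ has nonnegative integer rank two if and only if there is a subset $S$ with
\[ \omega_S\leq\frac23,\qquad \omega_{\bar S}\leq\frac13.\]
\end{proposition}

\begin{proof}
For every $S$, the matrix $M$ is the product of the two integer matrices
\begin{align*}
RD_SE_{21}&=Q_S\begin{pmatrix}1+\omega_S&\omega_S\\1&1\\2-3\omega_S&5-3\omega_S\end{pmatrix},\\[4pt]
E_{21}^{-1}D_{\bar S}V&=Q_{\bar S}\begin{pmatrix}\omega_{\bar S}&1+2\omega_{\bar S}&2+3\omega_{\bar S}\\ 1-\omega_{\bar S}&1-2\omega_{\bar S}&1-3\omega_{\bar S}\end{pmatrix}.
\end{align*}
If $S$ satisfies the two inequalities, both matrices are nonnegative.

Conversely, let $M=BC$, where $B$ and $C$ are nonnegative integer matrices of sizes $3\times2$ and $2\times3$. Since $M$ has rank two, the matrices $B$, $M$ and $R$ have the same column space. Hence $B=RP$, where $P$ consists of the first two rows of $B$, and $PC=DV$. The matrix $P$ is nonsingular and we may assume that $\det P>0$. Each column $(x,y)$ of $P$ is nonzero and satisfies $0\leq 3x\leq5y$, so $y>0$. The columns of $V$ generate $\ZZ^2$, so $P\ZZ^2\supset D\ZZ^2$. Thus $P$ is a frame, and
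\[ \left[\omega,\ \omega+\tfrac23\right]\subset I(P)\subset\left[0,\ \tfrac53\right].\]

The first inclusion gives $\lambda(P)\leq\frac32$. By Lemma~\ref{lem-level}, $\lambda(P)=1$ and $P=D_SG$, where $G$ has second row $(1,1)$. Then $I(P)=[\omega_S+j,\ \omega_S+j+1]$ for an integer $j$. The second inclusion says that $0\leq\omega_S+j\leq\frac23$. Since $0\leq\omega_S<1$, we get $j=0$ and $\omega_S\leq\frac23$. Finally, $\omega+\frac23\leq\omega_S+1$ by the first inclusion, which is the inequality $\omega_{\bar S}\leq\frac13$.
\end{proof}

\subsection{The reduction from subset sum}

An instance of the subset sum problem consists of positive integers $z_1,\ldots,z_k$ and $z$, written in binary. A solution is a set of indices $i$ for which the $z_i$ add up to $z$. Deciding whether a solution exists is NP-complete \cite{Karp}. We may assume that $z<Z$, where $Z=z_1+\cdots+z_k$, since the other instances are trivial.

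\begin{lemma}\label{lem-pack}
Let $u=\frac1{12}$ or $u=\frac13$. From an instance of subset sum one can construct in polynomial time an admissible sequence with $\omega<3u$, together with the prime factorization of $Q$, such that the solutions of the instance are in bijection with the subsets $S$ satisfying
\[ \omega_S\leq2u,\qquad \omega_{\bar S}\leq u.\]
\end{lemma}

\begin{proof}
Let $m=k+2$ and $t=2Z$, and define positive integers
\[ s_i=z_i\ \ (i\leq k),\qquad s_{k+1}=4Z-z,\qquad s_{k+2}=Z+z.\]
Their sum is $3t$. Write $s_S=\sum_{i\in S}s_i$. If $s_S=2t$, then $k+1\in S$ because $s_{k+1}>t$, and $k+2\notin S$ because $s_{k+1}+s_{k+2}>2t$. It follows that the subsets with $s_S=2t$ are exactly the solutions of the instance with the index $k+1$ added.

Next we round the numbers $s_iu/t$ down to an admissible sequence. Let $p_1,\ldots,p_m$ be the first $m$ primes $\geq5$, and let $q_i$ be the smallest power of $p_i$ that exceeds $24tm$. We look for an integer $w_i$, not divisible by $p_i$, such that $\omega_i=w_i/q_i$ satisfies
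\[ s_i-\frac1m<\frac tu\,\omega_i<s_i.\]
These inequalities place $w_i$ in an open interval of positive numbers that has length $q_iu/(tm)>2$. The interval contains two consecutive integers, and one of them is not divisible by $p_i$. By Chebyshev's bound $p_m=O(m\log m)$, and $q_i\leq24tm\,p_i$. Hence all these numbers can be computed in polynomial time, and $Q$ has $O(m\log(tm))$ binary digits.

Adding up the inequalities, we get $\omega<3u$, and
\[ s_S-1<\frac tu\,\omega_S\leq s_S\]
for every $S$. Thus for an integer $h$ we have $\frac tu\,\omega_S\leq h$ if and only if $s_S\leq h$. The two conditions in the lemma are therefore equivalent to $s_S\leq2t$ and $s_{\bar S}\leq t$, that is, to $s_S=2t$.
\end{proof}

The last lemma lets us pass to larger matrices.

\begin{lemma}\label{lem-block}
Let $X$ be a square matrix over $\NN$.
\begin{enumerate}
\item[(a)] If $X$ is nonsingular, then $X\oplus(1)$ is prime if and only if $X$ is prime.
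\item[(b)] The nonnegative integer rank of $X\oplus(1)$ is one more than that of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X\oplus(1)=BC$ be a factorization over $\NN$, and let $n$ be the size of $X\oplus(1)$. There is an index $j$ with $b_{nj}=c_{jn}=1$. After permuting the columns of $B$ and the rows of $C$, we may assume that $j$ is the last index. The zeros in the last column and the last row of $X\oplus(1)$ force $b_{ij}=c_{ji}=0$ for $i<n$. Thus
\[ B=\mat{B'}{0}{\beta}{1},\qquad C=\mat{C'}{\gamma}{0}{1},\]
where $B'C'=X$, $B'\gamma=0$ and $\beta C'=0$. This shows that the rank in (b) increases by at least one, and it clearly increases by at most one.

In (a), the blocks $B'$ and $C'$ are square and nonsingular, so $\beta$ and $\gamma$ vanish. Hence, up to the permutation above, the factorizations of $X\oplus(1)$ are the factorizations of $X$ with a block $(1)$ added to each factor.
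\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-prime}]
Primality is in coNP by Lemma~\ref{lem-NP}. Given an instance of subset sum, apply Lemma~\ref{lem-pack} with $u=\frac1{12}$ and form the matrix $A=E_{21}^{-2}DE_{21}^4$. By Proposition~\ref{prop-prime}, $A$ is a product of two primes if the instance has a solution, and $A$ is prime if it has none. The construction also provides the prime factorization of $\det A=Q^2$. For $n>2$, add to $A$ an identity block of size $n-2$ and use Lemma~\ref{lem-block}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-rank}]
The nonnegative integer rank is at least the rank, so the problem is in NP by Lemma~\ref{lem-NP}. Apply Lemma~\ref{lem-pack} with $u=\frac13$ and form the matrix $M=RDV$. By Proposition~\ref{prop-rank}, $M$ has nonnegative integer rank two if and only if the instance has a solution. For $r>2$, add an identity block of size $r-2$ and use Lemma~\ref{lem-block}(b).
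\end{proof}

The first reduction also keeps track of the number of solutions. Different subsets $S$ give factors $B_S$ with different determinants $Q_S^2$. Counting both signs of $\det B$, the number of nontrivial factorizations of $A$ is therefore exactly twice the number of solutions of the subset sum instance.

\section{Further directions}

We end with two questions that the results above do not answer.

\subsection{The exact running time}

Corollary~\ref{cor-alg} tests primality of a $2\times2$ matrix of length $\ell$ in expected time $2^{O(\ell/\log\ell)}$. The reduction in Lemma~\ref{lem-pack} turns a subset sum instance with $O(k)$ numbers of $O(k)$ digits into a matrix of length $O(k^2)$. A primality test running in time $2^{o(\sqrt\ell)}$ would thus solve all such instances in time $2^{o(k)}$. We do not know where the true exponent lies between $\sqrt\ell$ and $\ell/\log\ell$. The loss in the reduction comes from the rounding, which uses a large prime power for every item. The algorithm, on the other hand, is slowest when the determinant is a product of many small primes.

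\subsection{Unimodular matrices}

The matrices in Theorem~\ref{thm-prime} are hard to factor because there are many lattices to choose from. If $\det A=\pm1$, there is only one lattice, and a factorization of $A$ is a nonsingular cone lying between two given nonsingular cones. For $n=2$ the subtraction algorithm finds all of these. For $n=3$ the monoid of nonnegative unimodular matrices has infinitely many primes; see Rivat's appendix in \cite{Fogg}. One can ask:

\begin{problem}
For fixed $n\geq3$, can primality of a unimodular matrix in $M_n(\NN)$ be decided in polynomial time?
\end{problem}

\end{document}
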